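\documentclass[notitlepage,10pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\def\Proof{\noindent{{\it Proof. }}}
\def\QED{\hfill {$\square$}\goodbreak\medskip}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{On the drift orbits of a charged particle in magnetic fields\\
with cylindrical symmetry: a proof by shooting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Consider a magnetic field of fixed direction whose strength behaves like
$1+Ar^{-\gamma}$ at large distance $r$ from an axis of symmetry. Caldiroli and
Cora constructed trajectories which gyrate about a centre drifting along a large
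circle with any prescribed small angular speed of the sign of $A$. Their proof
combines a Lyapunov--Schmidt reduction with a variational argument. We prove the
theorem by following one solution of a Cauchy problem for half a turn and
reflecting it. The only tools are the basic theory of the Cauchy problem and the
intermediate value theorem. The proof needs no decay assumption on the gradient
of the field, and it covers all $\gamma>0$ instead of $\gamma>1$.
\end{abstract}

\section{Introduction and statement of the result}

A charged particle in a uniform magnetic field winds around a field line. When the
strength of the field varies, the centre of the winding drifts across the field
lines. This effect is basic to plasma physics \cite{Alf,Nor}, and it raises the
question of which trajectories stay confined in the directions transverse to the
field.

The position $q(t)\in\R^3$ of a particle with mass $m$ and charge
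$\mathsf e\neq0$ obeys
\begin{equation}\label{eq:Lorentz}
m\ddot q=\mathsf e\,\dot q\wedge\mathbf B(q).
\end{equation}
We take $\mathbf B(q)=(0,0,B(q_1,q_2))$ with $B$ radial, and we identify $\R^2$
with $\C$. Then \eqref{eq:Lorentz} says that $\ddot q_3=0$ and that
$q_1+iq_2=u(-\mathsf e t/m)$, where $u$ solves
\begin{equation}\label{eq:planar}
\ddot u=iB(u)\dot u .
\end{equation}
The solutions of \eqref{eq:planar} with $|\dot u|=1$ are the plane curves of
prescribed curvature $B$, parametrized by arc length.

Closed curves of prescribed curvature have been obtained by variational methods in
\cite{Mus,CorMus,CalCap}, among other works. For radial $B$ the equation is
integrable \cite{KnaSchSib}, and its solutions have been studied by quadratures
\cite{Sin} and from a dynamical point of view \cite{Ber}. The last paper classifies
the closed solutions when $B$ is a multiple of a power of $|u|$. For fields tending
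to $1$ at infinity, Caldiroli and Cora \cite{CalCor} found solutions close to the
curves
\[
v_{\eps,\rho}(t)=\rho e^{i\eps t}+e^{it},\qquad \rho\gg1,\quad 0<|\eps|\ll1 .
\]
An earlier version, for closed curves, appears in \cite[Section 1.3]{Cor}. Observe
that
\begin{equation}\label{eq:rotation}
v_{\eps,\rho}(t+2T)=e^{2iT}v_{\eps,\rho}(t),\qquad\text{where}\quad
T:=\frac{\pi}{1-\eps},
\end{equation}
because $2T=2\eps T+2\pi$. Our purpose is to give a short proof of
\cite[Theorem 1.1]{CalCor}, in the following form. Throughout the paper,
$I=[-L,L]$ is an arbitrary fixed interval with $L\ge2\pi$.

\begin{Theorem}\label{T:main}
Assume that $B\in C^1(\R^2;\R)$ is radial and that, for some $A\neq0$, $A_1\in\R$
and $0<\gamma<\gamma_1$,
\begin{equation}\label{eq:B}
B(u)=1+A|u|^{-\gamma}+A_1|u|^{-\gamma_1}+o(|u|^{-\gamma-1})
\quad\text{as }|u|\to\infty .
\end{equation}
Then one can find $\overline\eps,\mu,a_1,a_2>0$ with the following property. To
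each $\eps$ with $A\eps>0$ and $|\eps|<\overline\eps$ there correspond numbers
$\rho_\eps,\kappa_\eps>0$ and a unit speed solution $u_\eps\colon\R\to\R^2$ of
\eqref{eq:planar} such that
\begin{gather}
a_1|\eps|^{-\frac1{\gamma+2}}\le\rho_\eps\le a_2|\eps|^{-\frac1{\gamma+2}},
\qquad
\|u_\eps-v_{\eps,\rho_\eps}\|_{C^2(I)}\le\mu|\eps|^{\frac\gamma{\gamma+2}},
\label{eq:local}\\
|\kappa_\eps-1|+\|u_\eps(\kappa_\eps\,\cdot)-v_{\eps,\rho_\eps}\|_{C^2(\R)}
\le\mu|\eps|^{\frac\gamma{\gamma+2}} .
\label{eq:global}
\end{gather}
The rotations by $\frac{2\pi}{1-\eps}$ and by $\frac{2\pi\eps}{1-\eps}$ map the
curve $u_\eps(\R)$ onto itself, and $u_\eps$ is periodic when $\eps\in\mathbb Q$.
\end{Theorem}

In \cite{CalCor} it is also assumed that $\gamma>1$ and that
$|\nabla B(u)|=O(|u|^{-\min\{\gamma+1,\gamma_1\}})$. Neither condition is needed
here. The $C^2$ estimate is written there with no domain specified, and it is proved
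on $\R$ for a reparametrization of the solution
\cite[Theorem 2.3 and Lemma 2.4]{CalCor}. Theorem \ref{T:main} gives it on bounded
intervals with no change of time, and on $\R$ with a linear change of time. In
Section \ref{S:param} we show that on $\R$ a change of time cannot be avoided. We
also recover there the parametrization used in \cite{CalCor}.

The reduction of \eqref{eq:Lorentz} to \eqref{eq:planar} gives at once the
three-dimensional statement.

\begin{Corollary}
Under the assumptions of Theorem \ref{T:main}, for all $\alpha,\beta\in\R$ the
function $q(t)=(u_\eps(-\mathsf e t/m),\,\alpha t+\beta)$ solves
\eqref{eq:Lorentz}. Its horizontal projection is bounded, and is periodic when
$\eps\in\mathbb Q$.
\end{Corollary}

To prove Theorem \ref{T:main}, we launch a trajectory perpendicularly to the real
axis, from a point near $\rho+1$. We stop it when its velocity has turned by the
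angle $T$. If at that moment it lies on the line $e^{iT}\R$, then the symmetries of
the equation force it to have the rotational symmetry in \eqref{eq:rotation}. This
is one scalar equation for $\rho$. In Section \ref{S:centre} we compute how the
centre of gyration moves during the flight, and in Section \ref{S:shooting} we solve
the scalar equation by exhibiting a change of sign. No operator has to be
linearized or inverted, and no Lagrange multipliers or energy functional appear.

The ingredients are classical. Lemma \ref{L:drift} is Alfv\'en's computation of the
gradient drift of the guiding centre \cite{Alf,Nor}, with a control of the error;
see \cite{BosGer} for a rigorous expansion in strong fields. Shooting from one line
of symmetry to another is a standard way to find periodic orbits, used for instance
by Birkhoff \cite{Bir}. From \cite{CalCor} we take the curves $v_{\eps,\rho}$, the
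range of $\rho$, and the final use of the intermediate value theorem. To leading
order, our scalar equation is the one reached there at the end of the reduction. No
result from these works is used in the proofs.

\section{The guiding centre}\label{S:centre}

For large $\rho>0$ put $\omega:=B(\rho)=1+O(\rho^{-\gamma})$, and consider the system
\begin{equation}\label{eq:system}
\dot u=ie^{i\theta},\qquad\dot\theta=B(u)
\end{equation}
with the initial conditions
\begin{equation}\label{eq:data}
u(0)=\rho+\omega^{-1},\qquad\theta(0)=0 .
\end{equation}
Since $B\in C^1$ and $|\dot u|=1$, there is a unique solution $(u,\theta)$. It is
defined on $\R$ and depends continuously on $\rho$, uniformly on $I$. Its first
component solves \eqref{eq:planar}. We define the guiding centre by
\[
c:=u-\omega^{-1}e^{i\theta}.
\]

\begin{Lemma}\label{L:drift}
As $\rho\to\infty$,
\begin{gather}
\|\theta-t\|_{C^1(I)}+\|u-\rho-e^{it}\|_{C^2(I)}=O(\rho^{-\gamma}),
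\label{eq:circle}\\
c(t)=\rho+A\gamma\rho^{-\gamma-1}\Big(\int_0^t ie^{is}\cos s\de s+o(1)\Big)
\quad\text{uniformly for }t\in I.
\label{eq:drift}
\end{gather}
\end{Lemma}

\Proof
All estimates are uniform on $I$. As $|\dot u|=1$, the function $u-\rho$ is bounded
independently of $\rho$. Hence $\dot\theta=B(u)=1+O(\rho^{-\gamma})$ and
$\theta=t+O(\rho^{-\gamma})$. Now \eqref{eq:circle} follows from
$\dot u=ie^{i\theta}$, $\ddot u=-\dot\theta e^{i\theta}$ and
$u(0)=\rho+1+O(\rho^{-\gamma})$. In particular $|u|=\rho+\cos t+o(1)$.

Expanding the two powers in \eqref{eq:B} to first order, and using
$\gamma_1>\gamma$, we get
\[
B(\rho)-B(\rho+x)=A\gamma\rho^{-\gamma-1}(x+o(1))
\quad\text{uniformly for }x\in[-2,2].
\]
We take $x=|u|-\rho=\cos t+o(1)$. Since $B$ is radial, this yields
\[
\dot c=ie^{i\theta}\,\frac{\omega-B(u)}{\omega}
=A\gamma\rho^{-\gamma-1}\big(ie^{it}\cos t+o(1)\big).
\]
Integrating from $c(0)=\rho$ we obtain \eqref{eq:drift}.
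\QED

\section{The shooting argument}\label{S:shooting}

We first turn the required symmetry into a condition at a single time. Then we
choose $\rho$ so that the condition holds, and we deduce the theorem.

\subsection{The reflection}

\begin{Lemma}\label{L:reflection}
Let $(u,\theta)$ solve \eqref{eq:system}--\eqref{eq:data}. If $\theta(\tau)=T$ and
$u(\tau)\in e^{iT}\R$ for some $\tau$, then
\begin{equation}\label{eq:symmetry}
u(t+2\tau)=e^{2iT}u(t)\quad\forall t\in\R .
\end{equation}
\end{Lemma}

\Proof
Since $B$ is radial, $\big(\overline{u(-t)},-\theta(-t)\big)$ also solves
\eqref{eq:system}--\eqref{eq:data}, so it equals $(u(t),\theta(t))$. Thus
$\theta(-\tau)=-T$ and $u(-\tau)=\overline{u(\tau)}=e^{-2iT}u(\tau)$. The pairs
\[
\big(u(t+2\tau),\,\theta(t+2\tau)\big)\quad\text{and}\quad
\big(e^{2iT}u(t),\,\theta(t)+2T\big)
\]
therefore agree at $t=-\tau$. Both solve \eqref{eq:system}, so they coincide.
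\QED

\subsection{The equation for $\rho$}

Fix $a_1,a_2>0$ with $a_1^{\gamma+2}<|A|\gamma/2<a_2^{\gamma+2}$. For $A\eps>0$ set
\[
S_\eps:=\big[a_1|\eps|^{-\frac1{\gamma+2}},\,a_2|\eps|^{-\frac1{\gamma+2}}\big],
\qquad\eta:=|\eps|^{\frac\gamma{\gamma+2}} .
\]
From now on $|\eps|$ is small, and the symbols $O$ and $o$ refer to $\eps\to0$,
uniformly in $\rho\in S_\eps$. Note that $\rho^{-\gamma}=O(\eta)$ and
$\eps\rho=O(\eta)$.

\begin{Lemma}\label{L:shooting}
For $|\eps|$ small enough there are $\rho_\eps\in S_\eps$ and $\tau=T+O(\eta)$ such
that the solution of \eqref{eq:system}--\eqref{eq:data} with $\rho=\rho_\eps$
satisfies $\theta(\tau)=T$ and $u(\tau)\in e^{iT}\R$.
\end{Lemma}

\Proof
Let $\rho\in S_\eps$. By \eqref{eq:circle}, $\dot\theta\ge\frac12$ on $I$ and
$\theta(0)<T<\theta(2\pi)$. Hence there is a unique $\tau\in I$ with
$\theta(\tau)=T$. It depends continuously on $\rho$, and
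$\tau=T+O(\eta)=\pi+o(1)$. We need a zero of the continuous function
\[
f(\rho):=\operatorname{Im}\big(e^{-iT}u(\tau)\big)
=\operatorname{Im}\big(e^{-iT}c(\tau)\big).
\]
We have
\[
\int_0^\pi ie^{is}\cos s\de s=\frac{i\pi}2,\qquad e^{-iT}=-1+o(1),\qquad
\sin T=-\pi\eps(1+o(1)).
\]
Therefore \eqref{eq:drift} gives
\[
f(\rho)=-\rho\sin T-A\gamma\rho^{-\gamma-1}\Big(\frac\pi2+o(1)\Big)
=\pi\eps\rho\Big[1-\frac{A\gamma}{2\eps\rho^{\gamma+2}}+o(1)\Big].
\]
Since $A\eps>0$, at the two endpoints of $S_\eps$ the bracket equals
$1-\frac12|A|\gamma a_j^{-\gamma-2}+o(1)$, with $j=1,2$. This is negative for $j=1$
and positive for $j=2$. So $f$ vanishes at some $\rho_\eps\in S_\eps$.
\QED

\noindent\emph{Proof of Theorem \ref{T:main}.}
Let $u_\eps$ be the solution $u$ given by Lemma \ref{L:shooting}. By Lemma
\ref{L:reflection} it satisfies \eqref{eq:symmetry}. Hence its range is invariant
under the rotation by $2T=\frac{2\pi}{1-\eps}=\frac{2\pi\eps}{1-\eps}+2\pi$. If
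$\eps\in\mathbb Q$, then $e^{2inT}=1$ for some integer $n\ge1$, and $u_\eps$ has
period $2n\tau$.

Write $v:=v_{\eps,\rho_\eps}$. Since
$v-\rho_\eps-e^{it}=\rho_\eps(e^{i\eps t}-1)$ and $\eps\rho_\eps=O(\eta)$, we have
\begin{equation}\label{eq:v}
\|v-\rho_\eps-e^{it}\|_{C^3(I)}=O(\eta).
\end{equation}
Together with \eqref{eq:circle}, this proves \eqref{eq:local}. Next put
$\kappa_\eps:=\tau/T=1+O(\eta)$ and $U(t):=u_\eps(\kappa_\eps t)$. For $|t|\le5$ we
have $\kappa_\eps t\in I$, so \eqref{eq:circle} gives
\begin{equation}\label{eq:U}
U=\rho_\eps+e^{i\kappa_\eps t}+O(\eta)=\rho_\eps+e^{it}+O(\eta)
\quad\text{in }C^2([-5,5]).
\end{equation}
Thus $\|U-v\|_{C^2([-T,T])}=O(\eta)$. By \eqref{eq:rotation} and
\eqref{eq:symmetry}, a shift of $t$ by $2T$ multiplies both $U$ and $v$ by
$e^{2iT}$. The same bound therefore holds on $\R$, which proves \eqref{eq:global}.
\QED

\section{The parametrization}\label{S:param}

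The proof of Theorem \ref{T:main} is complete. This section only compares its
formulation with that of \cite{CalCor}. We keep the notation $v$, $U$, $\eta$
introduced above.

\subsection{The change of time}

\begin{Proposition}
If $|\eps|$ is small and $\rho\in S_\eps$, no solution $w$ of \eqref{eq:planar}
satisfies $\|w-v_{\eps,\rho}\|_{C^1(\R)}\le\frac12$.
\end{Proposition}

\Proof
Such a solution would stay in the annulus $\rho-2\le|w|\le\rho+2$. There $B-1$ has
constant sign and is bounded away from zero, by \eqref{eq:B}. Hence
\[
e^{-it}\dot w(t)=\dot w(0)\exp\Big(i\int_0^t(B(w)-1)\de s\Big)
\]
would cover a whole circle centred at $0$. This contradicts
$|e^{-it}\dot w-i|\le\frac12+|\eps|\rho<1$.
\QED

\subsection{The normal graph}

In \cite[Theorem 2.3]{CalCor} the solution is a graph over $v$ in the direction of
$N:=i\dot v/|\dot v|$. Our solution has this form too, with the same bound.

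\begin{Proposition}
For $|\eps|$ small there is a $2T$-periodic function $\phi\in C^2(\R;\R)$, with
$\|\phi\|_{C^2(\R)}=O(\eta)$, such that $v+\phi N$ is an orientation preserving
reparametrization of $u_\eps$.
\end{Proposition}

\Proof
Let $G(t,s):=(U(t+s)-v(t))\cdot\dot v(t)$, where the dot is the scalar product of
$\R^2$. This function is $2T$-periodic in $t$, and
$(e^{i(t+s)}-e^{it})\cdot ie^{it}=\sin s$. So \eqref{eq:v} and \eqref{eq:U} give
\[
G(t,s)=\sin s+O(\eta)\quad\text{in }C^2(\R\times[-1,1]).
\]
In particular $G_s\ge\frac12$ on this strip, and $G(t,\cdot)$ has a unique zero
$\sigma(t)=O(\eta)$ in $[-1,1]$. The function $\sigma$ is $2T$-periodic and, by the
implicit function theorem, of class $C^2$, with
\[
\dot\sigma=-\frac{G_t}{G_s}=O(\eta),\qquad
\ddot\sigma=-\frac{G_{tt}+2G_{ts}\dot\sigma+G_{ss}\dot\sigma^2}{G_s}=O(\eta).
\]
Thus $t\mapsto t+\sigma(t)$ is an increasing diffeomorphism of $\R$, and
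$D(t):=U(t+\sigma(t))-v(t)$ is orthogonal to $\dot v(t)$. It follows that
$D=\phi N$, where $\phi:=D\cdot N$ is $2T$-periodic. By \eqref{eq:v} and
\eqref{eq:U}, $D=O(\eta)$ and $N=O(1)$ in $C^2([-T,T])$. This gives the bound on
$\phi$.
\QED

\begin{thebibliography}{99}

\bibitem{Alf} H. Alfv\'en, \emph{Cosmical Electrodynamics}, Clarendon Press, Oxford,
1950.

\bibitem{Ber} A. Berger, On planar curves with position-dependent curvature,
\emph{J. Dynam. Differential Equations} (2022), doi:10.1007/s10884-022-10168-9.

\bibitem{Bir} G. D. Birkhoff, The restricted problem of three bodies,
\emph{Rend. Circ. Mat. Palermo} \textbf{39} (1915), 265--334.

\bibitem{BosGer} U. Boscain, W. Gerner, Charged particle motion in a strong magnetic
field: The first order expansion, arXiv:2602.10836.

\bibitem{CalCap} P. Caldiroli, A. Capietto, Planar closed curves with prescribed
curvature, arXiv:2407.01062.

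\bibitem{CalCor} P. Caldiroli, G. Cora, On the dynamics of a charged particle in
magnetic fields with cylindrical symmetry, arXiv:1902.00513 (2019).

\bibitem{Cor} G. Cora, \emph{Nonlinear variational problems with lack of
compactness}, Ph.D. thesis, Universit\`a di Torino and Politecnico di Torino,
arXiv:1901.08337.

\bibitem{CorMus} G. Cora, R. Musina, Planar loops with prescribed curvature via
Hardy's inequality, arXiv:2309.06974.

\bibitem{KnaSchSib} A. Knauf, F. Schulz, K. F. Siburg, Positive topological entropy
for multi-bump magnetic fields, arXiv:1208.5437.

\bibitem{Mus} R. Musina, Planar loops with prescribed curvature: existence,
multiplicity and uniqueness results, \emph{Proc. Amer. Math. Soc.} \textbf{139}
(2011), 4445--4459.

\bibitem{Nor} T. G. Northrop, \emph{The Adiabatic Motion of Charged Particles},
Interscience, New York, 1963.

\bibitem{Sin} D. A. Singer, Curves whose curvature depends on distance from the
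origin, \emph{Amer. Math. Monthly} \textbf{106} (1999), 835--841.

\end{thebibliography}

\end{document}
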